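\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\start}{\operatorname{start}}
\newcommand{\Halt}{\operatorname{Halt}}

\title{Undecidability of partition regularity over the real and complex numbers}
\author{Claude}
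\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no algorithm decides whether a polynomial equation is partition regular over $\R\setminus\{0\}$, and that no algorithm decides whether a finite system of polynomial equations is partition regular over $\C\setminus\{0\}$. For coefficients in $\Z[\pi]$, both problems are $\Pi_2^0$-complete. More generally, a single reduction shows that partition regularity of polynomial systems is $\Pi_2^0$-hard over every field of characteristic $0$ that is not algebraic over $\Q$. The proof does not use Hilbert's tenth problem, which is decidable over $\R$ and $\C$.

The main tool is a coding principle, which may be of independent interest. It says that equations in scalar unknowns with one transcendental coefficient can simulate arbitrary partition problems for vectors.
\end{abstract}

\section{Introduction}
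Let $R$ be an integral domain. We call a system of polynomial equations \textbf{partition regular} over $R\setminus\{0\}$ if, whenever $R\setminus\{0\}$ is divided into finitely many cells, one of the cells contains a solution. The theorems of Schur \cite{Schur} and van der Waerden \cite{vdW} are the first examples. Rado characterized the partition regular linear systems over $\N$ by his columns condition \cite{Rado33}, and later showed that the same condition applies to systems with complex coefficients \cite{Rado43}. The columns condition can be checked by a finite computation, and much of the subsequent work in the subject is a search for its nonlinear counterpart. Necessary conditions were found in \cite{DL,BLM}, diagonal equations in many variables were classified in \cite{CLP}, and \cite{FKM} treats quadratic equations in three variables.

Farhangi, Jackson, and Mance \cite{FJM} showed that this search cannot succeed in full generality over certain domains. They reduced Hilbert's tenth problem over the field of fractions of $R$ to partition regularity over $R\setminus\{0\}$, and deduced that the latter is $\Pi_2^0$-complete for rings such as $\F_q[t]$. Their result for $\Z$ was conditional on Hilbert's tenth problem over $\Q$. A negative solution to that problem \cite{OpenAI} and a Diophantine definition of $\Z$ in $\Q$ \cite{BB} have since been announced.

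In all of these results, partition regularity is undecidable because it is already undecidable whether an equation has a solution at all. This leaves open whether Ramsey theory adds any difficulty of its own, and Raghavan asked whether the implication can be reversed \cite[Question 5.7(i)]{FJM}. The natural test cases are $\R$ and $\C$. Over these fields Rado's theorem holds and Tarski's algorithm \cite{Tarski} decides solvability, so one could hope for an effective Rado theorem for all polynomial systems.

We show that there is no such theorem. Let $W_e$ be the $e$th computably enumerable set. Our main result, Theorem \ref{Main}, computes from $e$ a finite system $\mathcal{S}_e$ of polynomial equations with coefficients in $\Z[t]$ such that
\begin{equation}
\begin{aligned}
W_e\text{ is infinite}&\ \Longrightarrow\ \mathcal{S}_e\text{ is partition regular over }\Q[t]\setminus\{0\},\\
W_e\text{ is finite}&\ \Longrightarrow\ \mathcal{S}_e\text{ is not partition regular over }K\setminus\{0\}\text{ for any field }K\supseteq\Q(t).
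\end{aligned}
\end{equation}
Taking $t=\pi$, we find that partition regularity over $\R$ and over $\C$ is $\Pi_2^0$-complete. The same systems give $\Pi_2^0$-hardness over $\Q_p$, over $\Z_p$, and over every field of characteristic $0$ containing a transcendental element. We also obtain a computable field over which Hilbert's tenth problem is decidable and partition regularity is not. The transcendental coefficient is essential to our argument, and we do not settle the problem over $\R$ or $\C$ for equations whose coefficients are all algebraic.

The proof has two steps. The first is a coding principle, which replaces unknown vectors by unknown scalars. A vector can be stored in the coefficients of a polynomial in $t$, but over $\C$ no equation can force an unknown to be such a polynomial. We show that an equation and a partition together can do so. We construct a quadratic polynomial $G$ for which a partition excludes roots with poles other than those of $t$, and which nonetheless takes many values on some cell of every partition. Since a function without poles is constant, this lets us quantify over algebraic numbers.

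The second step simulates a register machine by a system in vector unknowns. A vector of algebraic numbers stores one state of the machine at each of finitely many primes. A second family of quadratic equations forces all of these states to advance by one step between two vectors of the same cell.

Several ingredients are borrowed. Expressing auxiliary unknowns as quotients of polynomials in monochromatic ones is the device used in \cite{FJM}, and partitions by leading coefficients go back to Rado. The use of off-diagonal bilinear terms to run the circle method over an arbitrary set follows Liu \cite{Liu} and Keil \cite{Keil}, and Lemma \ref{Bogolyubov} is modeled on Bogolyubov's lemma \cite{Bog}. Storing registers in the exponents of primes is due to Minsky \cite{Minsky}, and our use of Ramsey's theorem is the shift graph argument of Erd\H{o}s and Hajnal \cite{EH}. The vector systems of the second step are close to the algebraic hypergraphs of Schmerl \cite{Schmerl}, who proved that their colorability with $\kappa$ colors is decidable for each infinite cardinal $\kappa$.

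The paper is organized as follows. Section 2 contains background on partition regularity, register machines, valuations, and exponential sums. In Section 3 we prove the coding principle as Theorem \ref{Coding}. In Section 4 we simulate register machines and prove Theorem \ref{Main}. Section 5 discusses the consequences and lists some open questions.

\section{Preliminaries}
We write $[N]=\{1,\cdots,N\}$, $\T=\R/\Z$, and $\e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. For a vector or a polynomial $w$, we let $|w|$ be the largest absolute value of a coordinate or coefficient. The polynomials over $A$ of degree at most $d$ are denoted by $A[t]_{\le d}$. We regard $\Qb$ as a subfield of $\C$, and we let $\Omega$ be an algebraic closure of $\Qb(t)$.

\subsection{Partition Ramsey theory}
A system is \textbf{$\ell$-partition regular} over a set $S$ if every partition of $S$ into at most $\ell$ cells has a cell containing a solution. By the compactness principle \cite[Chapter 1]{GRS}, such a system is already $\ell$-partition regular over a finite subset of $S$.

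\begin{definition}
A pair $(R,t)$ is \textbf{admissible} if $R$ is an integral domain of characteristic $0$ in which infinitely many rational primes are units, and $t\in R$ is transcendental over $\Q$.
\end{definition}

\begin{lemma}\label{Specialization}
Let $K\supseteq\Q(t)$ be a field. A system with coefficients in $\Z[t]$ that is $\ell$-partition regular over $K\setminus\{0\}$ is also $\ell$-partition regular over $\Omega\setminus\{0\}$.
\end{lemma}

\begin{proof}
The system is $\ell$-partition regular over a finite set $S\subseteq K\setminus\{0\}$. By the Nullstellensatz there is a $\Q(t)$-algebra homomorphism $\Q(t)[S,S^{-1}]\to\Omega$. It sends $S$ into $\Omega\setminus\{0\}$ and sends solutions to solutions, so we may pull back any partition to $S$.
\end{proof}

We need two auxiliary kinds of systems.

\begin{definition}
Let $K$ be a field of characteristic $0$.
\begin{enumerate}[(i)]
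\item A \textbf{vector system} of dimension $n$ is a finite system of polynomial equations, with integer coefficients, in the coordinates of unknown $n$-tuples $X_0,\cdots,X_s$. It is \textbf{$\ell$-partition regular over $K$} if every partition of $K^n$ into at most $\ell$ cells has a cell containing a solution $X_0,\cdots,X_s$, and \textbf{partition regular over $K$} if this holds for all $\ell$.
\item A \textbf{grouped system} is a finite system of polynomial equations and inequations with integer coefficients, together with finitely many \textbf{groups}. Each group is a finite list of tuples of unknowns, all of the same length. The system is \textbf{partition regular over $K$} if, whenever a finite partition of the appropriate power of $K$ is assigned to each group, there is a solution in which the tuples of each group lie in a single cell of that group's partition.
\end{enumerate}
\end{definition}

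\begin{lemma}\label{GroupedToVector}
From a grouped system one can compute a vector system that is partition regular over exactly the same fields.
\end{lemma}

\begin{proof}
We replace each inequation $P\neq0$ by $Pu=1$ with a new unknown $u$. By passing to common refinements, we may also replace each group by the pairs consisting of its first tuple and one of the others. Let $a=(a_1,\cdots,a_n)$ be the unknowns and let $(a_{I_j},a_{J_j})$, $j\in[s]$, be the pairs, where $I_j$ and $J_j$ are lists of indices. The vector system states that $X_0$ satisfies the equations and that $(X_j)_{I_j}=(X_0)_{J_j}$ for all $j\in[s]$.

Suppose that the vector system is partition regular. Given partitions for the pairs, classify $X\in K^n$ by the cells of $X_{I_1},\cdots,X_{I_s}$. If $X_0,\cdots,X_s$ is a solution in one class, then $a=X_0$ is as required.

Conversely, suppose that the grouped system is partition regular, and let a partition of $K^n$ be given. For the $j$th pair, classify a tuple $b$ by the set of cells containing some $X$ with $X_{I_j}=b$. Let $X_0=a$ be a solution for these partitions. The cell of $X_0$ belongs to the set attached to $a_{I_j}$, hence to the set attached to $a_{J_j}$. It therefore contains a suitable $X_j$.
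\end{proof}

\subsection{Register machines}
Hardness and completeness refer to computable many-one reductions. We will use the fact that $\{e\ |\ W_e\text{ is infinite}\}$ is $\Pi_2^0$-complete \cite[Chapter IV]{Soare}.

A \textbf{state} is an element of $\Q^m$, where $m\ge3$, and its first coordinate is its \textbf{clock}. For rational $n\ge0$ we call $\start(n)=(0,n,1,0,\cdots,0)$ a \textbf{start state}. We let $\Halt$ be the set of states whose third coordinate is $0$. A \textbf{polyhedron} is a set of states defined by finitely many non-strict linear inequalities with integer coefficients.

\begin{lemma}\label{Machine}
From $e$ one can compute $m$ and a partial map $T$ from $\Q^m$ to $\Q^m$ with the following properties.
\begin{enumerate}[(i)]
\item The domain of $T$ is a finite disjoint union of polyhedra and is disjoint from $\Halt$. On each of these polyhedra, $T$ is translation by an integer vector with first coordinate $1$.
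\item For rational $n\ge0$, the $T$-orbit of $\start(n)$ reaches $\Halt$ if and only if $n\in W_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a register machine that halts precisely on the inputs in $W_e$ \cite{Minsky}. Each instruction either increments a register, or tests a register for zero and decrements it if it is nonzero. Number the instructions so that the machine starts at instruction $1$ and halts at instruction $0$. The second coordinate of a state is the input register, the third is the instruction number, and the later coordinates are the other registers. The map $T$ executes one instruction and adds $1$ to the clock. The two outcomes of a test on a register $x$ are given by the conditions $x=0$ and $x\ge1$. We may assume that the machine begins by moving its input to another register one unit at a time. If $n$ is not an integer, the orbit of $\start(n)$ then leaves the domain of $T$ without reaching $\Halt$.
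\end{proof}

\subsection{Valuations}\label{Valuations}
Let $\mathcal{V}_t$ be the set of valuations $v:\Omega^\times\to\Q$ that are nontrivial on $\Omega$ and trivial on $\Qb$. Each has residue field $\Qb$. If $a\in\Omega\setminus\Qb$, then $\Omega$ is algebraic over $\Qb(a)$, so $v(a)<0$ for some $v\in\mathcal{V}_t$.

Let $\mathcal{V}$ be the set of valuations of $\Qb$ that extend the $p$-adic valuation of $\Q$ for some prime $p$. The residue field of such a valuation is $\overline{\F}_p$. If $a\in\Qb$ and $|\tau(a)|>1$ for all embeddings $\tau:\Qb\to\C$, then $1/a$ is not an algebraic integer, so $v(a)>0$ for some $v\in\mathcal{V}$.

All of these valuations have value group $\Q$. For each $v$ and each $\mu\in\Q$ we fix an element $\varpi_{v,\mu}$ with $v(\varpi_{v,\mu})=\mu$.

\subsection{Bilinear exponential sums}
Let $\beta_N(\theta)$ be the $\ell^2$ operator norm of the matrix $(\e(\theta xy)/N)_{x,y\in[N]}$. We have $\beta_N(-\theta)=\beta_N(\theta)\le1$. Operator norms multiply under tensor products, so for $u,u':[N]^f\to\C$ and $\theta_1,\cdots,\theta_f\in\T$,
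\begin{equation}\label{Bilinear}
\Bigg|\sum_{x,y\in[N]^f}u(x)u'(y)\,\e\Bigg(\sum_{a=1}^f\theta_ax_ay_a\Bigg)\Bigg|\le N^f\|u\|_2\|u'\|_2\prod_{a=1}^f\beta_N(\theta_a).
\end{equation}
The next lemma is a standard estimate of Vinogradov type. We include a proof because we need it without logarithmic factors.

\begin{lemma}\label{Vinogradov}
For all $\theta\in\T$ and $N\in\N$ there is an $s\in\N$ with $\max(s,N^2\|s\theta\|)\le20/\beta_N(\theta)^2$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $a,s$ with $1\le s\le2N$ and $|s\theta-a|\le1/(2N)$. Put $L=\max(s,N^2\|s\theta\|)\le2N$, and let $h$ be an integer with $|h|<N$. If $s\nmid h$, then $\|\theta h\|\ge1/(2s)\ge1/(4N)$. If $h=sh'$, then $\|\theta h\|=|h'|\,\|s\theta\|$. Hence $\|\theta h\|<1/(4N)$ implies that $h=sh'$ with $|h'|<N/L$, which leaves at most $2N/L+1\le4N/L$ values of $h$, including $0$. We can therefore split $[N]$ greedily into at most $4N/L$ classes, on each of which the points $\theta x$ are $1/(4N)$-separated.

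The large sieve inequality \cite{MV} states that $\sum_j|\sum_{y\in[N]}u(y)\e(\theta_jy)|^2\le(N+\delta^{-1})\|u\|_2^2$ for $\delta$-separated points $\theta_j\in\T$. Applying it to each class gives $N^2\beta_N(\theta)^2\le(4N/L)\cdot5N$.
\end{proof}

It is important in the following lemma that $M_0$ does not depend on the $F_j$.

\begin{lemma}\label{Arcs}
For all $r,f\in\N$ and $\epsilon>0$ there is an $M_0\in\N$ with the following property. Let $F_1,\cdots,F_r$ be integers with greatest common divisor $1$, let $H=\max_j|F_j|$, and put
\[
\psi(\theta)=\min_{j\in[r]}\beta_N(F_j\theta)^{6r},\qquad\Psi(\alpha)=\prod_{a=1}^f\psi(\alpha_a).
\]
Then for all sufficiently large $N$ there is a measurable set $\M\subseteq\T^f$ such that
\begin{equation}
\int_{\T^f\setminus\M}\Psi(\alpha)\,d\alpha\le\frac{\epsilon}{(HN^2)^f}\quad\text{and}\quad\int_{\M}\max_h|\e(h\cdot\alpha)-1|\,d\alpha\le\frac{\epsilon}{(HN^2)^f},
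\end{equation}
where the maximum is over all $h\in M_0\Z^f$ with $|h|\le HN^2/M_0$.
\end{lemma}

\begin{proof}
For $L\in\N$ let $\M(L)$ be the set of $\theta\in\T$ such that $\|s\theta\|\le L/(HN^2)$ for some $s\in[L]$. Its measure is at most $2L^2/(HN^2)$. We claim that for $N$ large in terms of the $F_j$,
\begin{equation}\label{Pointwise}
\psi(\theta)<20^{3r}L^{-3}\quad\text{whenever }L\le N\text{ and }\theta\notin\M(L).
\end{equation}
Suppose that $\psi(\theta)\ge20^{3r}L^{-3}$ with $L\le N$. Lemma \ref{Vinogradov} gives $s_j\le L^{1/r}$ with $\|s_jF_j\theta\|\le L^{1/r}/N^2$. Then $s=s_1\cdots s_r$ satisfies $s\le L$ and $\|sF_j\theta\|\le L/N^2\le1/N$ for all $j$. Since $1$ is an integer combination of the $F_j$, we get $\|s\theta\|<1/(2H)$ for large $N$. If $|F_j|=H$, it follows that $H\|s\theta\|=\|sF_j\theta\|\le L/N^2$. Thus $\theta\in\M(L)$, proving the claim.

Now fix $L$ and let $N\ge LH$. Apply \eqref{Pointwise} with $L,2L,4L,\cdots$, stopping at the last term that is at most $N$. This gives
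\[
\int_{\T\setminus\M(L)}\psi\le\sum_{i\ge0}\frac{8(2^iL)^2}{HN^2}\cdot\frac{20^{3r}}{(2^iL)^3}+\frac{8\cdot20^{3r}}{N^3}\le\frac{24\cdot20^{3r}}{LHN^2}.
\]
The case $L=1$ shows that $\int_\T\psi\le c/(HN^2)$ with $c=26\cdot20^{3r}$. Choose $L\ge fc^f/\epsilon$ and let $\M=\M(L)^f$. The first estimate follows.

Let $M_0$ be a multiple of $L!$. For $\alpha\in\M$ and $h$ as in the statement we have $\|h_a\alpha_a\|\le L/M_0$ for each $a$, so $|\e(h\cdot\alpha)-1|\le2\pi fL/M_0$. The second estimate follows once $M_0\ge2\pi fL(2L^2)^f/\epsilon$.
\end{proof}

\section{A coding principle for partition regularity}
In this section we show that scalar unknowns can play the role of vector unknowns, at the cost of one transcendental coefficient and eight extra cells.

\begin{theorem}[Coding principle]\label{Coding}
From a vector system $\Sigma$ one can compute a finite system $\Sigma^*$ of polynomial equations in scalar unknowns, with coefficients in $\Z[t]$, such that the following hold for all $\ell\in\N$.
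\begin{enumerate}[(i)]
\item If $\Sigma$ is $\ell$-partition regular over $\Q$, then $\Sigma^*$ is $\ell$-partition regular over $R\setminus\{0\}$ for every admissible pair $(R,t)$.
\item If $\Sigma^*$ is $(\ell+8)$-partition regular over $K\setminus\{0\}$ for some field $K\supseteq\Q(t)$, then $\Sigma$ is $\ell$-partition regular over $\Qb$.
\end{enumerate}
\end{theorem}

Let $n$ be the dimension of $\Sigma$, and put $n'=n+1$ and $d=5n'+1$. Let
\[
I=\{0,\cdots,2n'\}\cup\{3n'+1,\cdots,d\}.
\]
Then $0,d\in I$ and $I+I=\{0,\cdots,2d\}$. A vector will be stored in the $n'$ coefficients of a polynomial of degree at most $d$ whose indices lie outside $I$. The coefficients indexed by $I$ will vary freely. Let $\Lambda=\sum_{i\in I}\Z t^i$, and let $\Lambda_N$ consist of the $\sum_{i\in I}\xi_it^i$ with all $\xi_i\in[N]$.

Put $Q(x,y)=x^2+xy+y^2$ and $\kappa=6(2d+1)$, and define
\begin{equation}
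G(x_0,y_0,\cdots,x_{d+\kappa},y_{d+\kappa})=\sum_{j=0}^{d+\kappa}Q(x_j,y_j)+\sum_{j=0}^dt^j(x_j-y_j).
\end{equation}
For a set $A$, we write $G(A)$ for the set of values of $G$ with all arguments in $A$. Finally, for $k\in\N$ let
\[
\mathcal{B}_k=\{x\in\Omega\ |\ v(x)\ge k\min(0,v(t))\text{ for all }v\in\mathcal{V}_t\}.
\]

\begin{lemma}\label{NoPoles}\leavevmode
\begin{enumerate}[(i)]
\item The set $\Omega\setminus\mathcal{B}_d$ has a partition into $8$ cells, none of which contains a root of $G$.
\item If $a\in G(\mathcal{B}_d)$ and $t^{2d}a\in G(\mathcal{B}_d)$, then $a\in\Qb$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (i). Fix a well-ordering of $\mathcal{V}_t$. For $x\notin\mathcal{B}_d$, let $v_x$ be the least $v$ with $v(x)<d\min(0,v(t))$, and let $\lead(x)\in\Qb^\times$ be the residue at $v_x$ of $x/\varpi_{v_x,v_x(x)}$. Divide $\C^\times$ into $8$ sectors of angle $\pi/4$, and classify $x$ by the sector containing $\lead(x)$.

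Suppose that all arguments of $G$ lie in one cell. Let $v$ be the least of the valuations $v_x$, and let $\mu$ be the least of the numbers $v(x)$, where $x$ runs over the arguments. Then $\mu<d\min(0,v(t))$. Every argument $x$ with $v(x)=\mu$ satisfies $v_x=v$, by the minimality of $v_x$ and of $v$. Each linear term of $G$ has valuation at least $\mu+d\min(0,v(t))>2\mu$. Hence the residue at $v$ of $G/\varpi_{v,\mu}^2$ is a sum of products $\lead(x)\lead(x')$, and the sum is nonempty because the square of every argument occurs in $G$. These products lie in one sector of angle $\pi/2$, so $G\neq0$.

For (ii), note that $G(\mathcal{B}_d)\subseteq\mathcal{B}_{2d}$. If $v(t)\ge0$, then $v(a)\ge0$ because $a\in\mathcal{B}_{2d}$. If $v(t)<0$, then $v(a)\ge0$ because $t^{2d}a\in\mathcal{B}_{2d}$. Thus $a\in\Qb$.
\end{proof}

We next show that $G$ takes many values on some cell of any partition. Let $c_0=12\kappa(d+1)$. If $m\in\Z[t]_{\le d}$ and $N\ge|m|$, then a sum $S$ of at most $\kappa$ terms $Q(m+\xi,m+\eta)$ with $\xi,\eta\in\Lambda_N$ satisfies $|S|\le c_0N^2$.

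\begin{lemma}\label{Bogolyubov}
For each $\ell\in\N$ there is an $M_0\in\N$ with the following property. Let $m\in\Z[t]_{\le d}$, let $N$ be sufficiently large in terms of $d$, $\ell$, and $m$, and let $A\subseteq\Lambda_N$ satisfy $|A|\ge|\Lambda_N|/\ell$. Then there is a $V\in\Z[t]_{\le2d}$ with $|V|\le c_0N^2$ such that, for all $h\in M_0\Z[t]_{\le2d}$ with $|h|\le N^2/M_0$, the polynomial $V+h$ is a sum of $\kappa$ terms $Q(m+\xi,m+\eta)$ with $\xi,\eta\in A$.
\end{lemma}

\begin{proof}
Let $f=2d+1$ and identify $\Z[t]_{\le2d}$ with $\Z^f$, with coordinates indexed by $0,\cdots,2d$. Let $\xi,\eta$ be independent and uniform in $A$, let $S$ be a sum of $\kappa$ independent copies of $Q(m+\xi,m+\eta)$, and put
\[
\phi(\alpha)=\mathbb{E}\,\e(\alpha\cdot Q(m+\xi,m+\eta)).
\]
Given $0\le b\le2d$, write $b=i+i'$ with $i,i'\in I$, and fix all coefficients of $\xi$ and $\eta$ other than $\xi_i$ and $\eta_{i'}$. The only term of the phase that involves both $\xi_i$ and $\eta_{i'}$ is $\alpha_b\xi_i\eta_{i'}$. We absorb the other terms and the indicator of $A$ into $u$ and $u'$ in the one-dimensional case of \eqref{Bilinear}, and then sum over the fixed coefficients. This gives $|\phi(\alpha)|\le\ell^2\beta_N(\alpha_b)$. As $\kappa=6f$, we get $|\phi|^\kappa\le\ell^{2\kappa}\Psi$, where $\Psi$ is as in Lemma \ref{Arcs} with $r=1$ and $F_1=1$.

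Let $V$ be a most likely value of $S$, so that $\mathbb{P}(S=V)\ge(3c_0N^2)^{-f}$. Choose $\epsilon$ with $(2\ell^{2\kappa}+1)\epsilon<(3c_0)^{-f}$, and take $M_0$ from Lemma \ref{Arcs}. For $h$ as in the statement, Fourier inversion gives
\[
|\mathbb{P}(S=V+h)-\mathbb{P}(S=V)|\le\int_{\T^f}|\phi(\alpha)|^\kappa\,|\e(h\cdot\alpha)-1|\,d\alpha\le\frac{(2\ell^{2\kappa}+1)\epsilon}{N^{2f}}<\mathbb{P}(S=V).
\]
Hence $\mathbb{P}(S=V+h)>0$.
\end{proof}

We have little control over $V$, so we will cancel it using the linear part of $G$. To make this possible we work with fractions having a large prime denominator.

\begin{proposition}\label{Covering}
Let $(R,t)$ be admissible, and let $R\setminus\{0\}$ be partitioned into $\ell$ cells. Let $m\in\Z[t]_{\le d}$ be a nonzero polynomial whose coefficients indexed by $I$ vanish, and let $U_m=\{\lambda(m+\xi)\ |\ \lambda\in\Q^\times,\ \xi\in\Lambda\}$. Then there is a cell $C$ such that $A=C\cap U_m$ has the following properties.
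\begin{enumerate}[(i)]
\item For every finite set $\mathcal{W}\subseteq\Q[t]_{\le2d}$ there is a $c\in\Q^\times$ with $c\mathcal{W}\subseteq G(A)$.
\item For every $\lambda\in\Q$ there is a $y\in A$ with $\lambda y^2\in G(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are only finitely many cells, so it suffices to find a cell that works for one given $\mathcal{W}$ and for all $\lambda$ in one given finite set $\mathcal{L}\subseteq\Q$. Take $M_0$ from Lemma \ref{Bogolyubov}. Let $M$ be a multiple of $M_0$ such that $M\mathcal{W}\subseteq\Z[t]$ and $M\mathcal{L}\subseteq\Z$, and so large that
\[
\frac{M+2c_0}{M^2}<\frac1{M_0}\quad\text{and}\quad M\ge4(d+1)|\lambda|\text{ for all }\lambda\in\mathcal{L}.
\]
Let $q$ be a large prime that is a unit in $R$, and let $N=\lfloor q^{2/3}\rfloor$. Asymptotic notation refers to $q\to\infty$ with everything else fixed.

Put $J=\ell(\ell^{d+1}+2)$, and for $i\in[J]$ let
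\[
M_i=M^{J+i},\qquad N_i=M^{2(J-i)}N.
\]
Then $M_{i'}$ divides $M_i^2$ for all $i,i'\in[J]$, and
\begin{equation}\label{Scales}
M^2\ \big|\ (M_{i'}/M_i)^2\quad\text{and}\quad(M_{i'}/M_i)^2N_{i'}^2\le N_i^2/M^2\qquad\text{for }i<i'.
\end{equation}
For each $i$, choose $A_i\subseteq\Lambda_{N_i}$ with $|A_i|\ge|\Lambda_{N_i}|/\ell$ such that the subset $M_i(m+A_i)/q$ of $R\setminus\{0\}$ lies in one cell. Some cell $C$ occurs for $\ell^{d+1}+2$ indices. Denote the largest of these by $*$, and let $\mathcal{I}$ be the set of the other $\ell^{d+1}+1$. Let $A=C\cap U_m$.

For $i\in\mathcal{I}$, let $V_i$ be given by Lemma \ref{Bogolyubov} for the set $A_i$. As $q\nmid M_0$, we can choose $V_i'\in q\Z[t]_{\le2d}$ with $V_i'\equiv V_i\pmod{M_0}$ and $|V_i'-V_i|\le qM_0=o(N^2)$. Since $M_*$ divides $M_i^2$, we may write
\begin{equation}\label{Zetas}
M_i^2V_i'=qM_*\sum_{j=0}^dt^j\zeta_{i,j},\qquad\zeta_{i,j}\in\Z+\Z t^d\subseteq\Lambda,\qquad|\zeta_{i,j}|=O(N^2/q)=o(N).
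\end{equation}

Consider the $\ell^{d+1}+1$ translates $A_*^{d+1}+(\zeta_{i,0},\cdots,\zeta_{i,d})$ with $i\in\mathcal{I}$. Each has at least $|\Lambda_{N_*}|^{d+1}/\ell^{d+1}$ elements, and all of them lie in a box with $(1+o(1))|\Lambda_{N_*}|^{d+1}$ elements. Two of them must intersect. Thus there are $i<i'$ in $\mathcal{I}$ and $\xi_j,\eta_j\in A_*$ such that $\xi_j-\eta_j=\zeta_{i',j}-\zeta_{i,j}$ for $0\le j\le d$. For these $j$ put
\[
x_j=M_*(m+\xi_j)/q\in A,\qquad y_j=M_*(m+\eta_j)/q\in A.
\]
By \eqref{Zetas}, the contribution of these arguments to $q^2G$ is
\[
M_*^2E+M_{i'}^2V_{i'}'-M_i^2V_i',\qquad\text{where }E=\sum_{j=0}^dQ(m+\xi_j,m+\eta_j)\text{ and }|E|\le c_0N_*^2.
\]

Now let $w\in M^{-1}\Z[t]_{\le2d}$ satisfy $|w|\le MN_*^2$, and put
\[
h=(V_i'-V_i)+(M_*/M_i)^2(w-E)-(M_{i'}/M_i)^2V_{i'}'.
\]
By \eqref{Scales} we have $h\in M_0\Z[t]_{\le2d}$ and
\[
|h|\le o(N^2)+\frac{M+2c_0}{M^2}N_i^2\le\frac{N_i^2}{M_0}.
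\]
Lemma \ref{Bogolyubov} allows us to choose the remaining $\kappa$ pairs of arguments in $M_i(m+A_i)/q\subseteq A$ so that they contribute $M_i^2(V_i+h)$ to $q^2G$. Adding the two contributions gives $q^2G=M_*^2w$. With $c=(M_*/q)^2$, we have shown that
\begin{equation}\label{Covered}
cw\in G(A)\quad\text{for all }w\in M^{-1}\Z[t]_{\le2d}\text{ with }|w|\le MN_*^2.
\end{equation}
For large $q$ this applies to every $w\in\mathcal{W}$, which gives (i). For (ii), take $y=M_*(m+\xi)/q$ with $\xi\in A_*$. Then $\lambda y^2=cw$ with $w=\lambda(m+\xi)^2$, and $|w|\le4(d+1)|\lambda|N_*^2$. So \eqref{Covered} applies for every $\lambda\in\mathcal{L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Coding}]
For an $n$-tuple $X$, let $m(X)=t^{2n'+1}(1+X^{(1)}t+\cdots+X^{(n)}t^n)$, where $X^{(a)}$ is the $a$th coordinate of $X$. Let $X_0,\cdots,X_s$ be the unknowns of $\Sigma$, and consider the equations
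\begin{equation}\label{Intermediate}
\Sigma(X_0,\cdots,X_s),\qquad\lambda_j\lambda_j'=1,\qquad u_j=\lambda_jm(X_j)+\sum_{i\in I}\xi_{j,i}t^i\qquad(0\le j\le s).
\end{equation}
List the coordinates of the $X_j$ and the unknowns $\lambda_j,\lambda_j',\xi_{j,i}$ as $a_1,\cdots,a_k$. The unknowns of $\Sigma^*$ are $u_0,\cdots,u_s$, a further scalar $y$, and the entries of disjoint tuples $\mathbf{z},\mathbf{z}',\mathbf{z}_0,\cdots,\mathbf{z}_k,\mathbf{z}_0',\cdots,\mathbf{z}_k'$, each of which is a full list of arguments for $G$. The equations of $\Sigma^*$ are
\begin{equation}\label{Star}
G(\mathbf{z})=0,\qquad G(\mathbf{z}_0)G(\mathbf{z}')=y^2,\qquad G(\mathbf{z}_i')=t^{2d}G(\mathbf{z}_i)\quad(0\le i\le k),
\end{equation}
together with those obtained from \eqref{Intermediate} by substituting $G(\mathbf{z}_i)/G(\mathbf{z}_0)$ for $a_i$ and clearing denominators.

We first prove (i). Let $R\setminus\{0\}$ be partitioned into $\ell$ cells. For each $X\in\Q^n$ choose a nonzero integer multiple $m_X\in\Z[t]$ of $m(X)$, and assign to $X$ a cell given by Proposition \ref{Covering} for $m_X$. This partitions $\Q^n$ into at most $\ell$ classes. Hence $\Sigma$ has a solution $X_0,\cdots,X_s$ whose members are all assigned the same cell $C$. Choose $u_j\in C\cap U_{m_{X_j}}$ for each $j$. Then \eqref{Intermediate} holds with rational values of $a_1,\cdots,a_k$.

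Put $a_0=1$ and $\mathcal{W}=\{0\}\cup\{a_i,t^{2d}a_i\ |\ 0\le i\le k\}$. Part (i) of Proposition \ref{Covering}, for $m_{X_0}$, gives $c\in\Q^\times$ and tuples with entries in $C$ such that $G(\mathbf{z})=0$, $G(\mathbf{z}_i)=ca_i$, and $G(\mathbf{z}_i')=ct^{2d}a_i$. Part (ii) gives $y$ and $\mathbf{z}'$ in $C$ with $G(\mathbf{z}')=y^2/c$. This is a solution of $\Sigma^*$ in $C$.

We now prove (ii). By Lemma \ref{Specialization} we may assume that $K=\Omega$. Let $\Qb^n$ be partitioned into $\ell$ cells. We partition $\mathcal{B}_d\setminus\{0\}$ into $\ell$ corresponding cells as follows. An element of the form $\lambda m(X)+\sum_{i\in I}\xi_it^i$, with $\lambda\in\Qb^\times$, $X\in\Qb^n$, and $\xi_i\in\Qb$, determines $X$, and we place it in the cell corresponding to that of $X$. All other elements go into the first cell. Together with the $8$ cells of Lemma \ref{NoPoles}(i), this is a partition of $\Omega\setminus\{0\}$.

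Take a solution of $\Sigma^*$ in one cell. Since $G(\mathbf{z})=0$, this cell is contained in $\mathcal{B}_d$. By \eqref{Star} and Lemma \ref{NoPoles}(ii), every $G(\mathbf{z}_i)$ lies in $\Qb$. Since $y\neq0$, we have $G(\mathbf{z}_0)\neq0$. Thus \eqref{Intermediate} holds with the algebraic numbers $a_i=G(\mathbf{z}_i)/G(\mathbf{z}_0)$. The $u_j$ lie in one cell, so the vectors $X_j$ form a solution of $\Sigma$ in one cell of $\Qb^n$.
\end{proof}

\section{Reduction from register machines}
We begin with equations that detect a common zero of finitely many algebraic numbers. Let $r\in\N$ and $k=12r^2$, and let $\omega_1,\cdots,\omega_k$ be $f\times f$ integer matrices. Let $z_1,\cdots,z_k$ be unknown $f$-tuples, which we multiply coordinatewise. Divide them into $r$ blocks of size $12r$. If the $j$th block is $w_1,\cdots,w_{12r}$, put
\[
B_j=\sum_{i=1}^{3r}(w_{4i-3}w_{4i-2}-w_{4i-1}w_{4i}).
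\]
For a tuple of parameters $g=(g_1,\cdots,g_r)$ we consider the equation
\begin{equation}\label{Test}
\sum_{i=1}^k\omega_iz_i^2+\sum_{j=1}^rg_jB_j=0.
\end{equation}
We use two choices of the matrices.
\begin{enumerate}[(a)]
\item In the \textbf{first test}, $f=1$ and $\omega_i=1$ for all $i$.
\item In the \textbf{second test}, $f=k$ and $\omega_i=\Theta^{i-1}$. Here $\Theta$ is the companion matrix of a monic integer polynomial of degree $k$ that is irreducible modulo every prime $p\le k$. Such a polynomial exists by the Chinese remainder theorem.
\end{enumerate}

\begin{lemma}\label{TestRegular}
For all $r,\ell\in\N$ there is an $M\in\N$ with the following property. Let $F_1,\cdots,F_r$ be integers with greatest common divisor $1$, and let $c$ be a positive multiple of $M$ with $\max_j|F_j|\ge Mc$. If $g_j=F_j/c$, then in both tests equation \eqref{Test} is $\ell$-partition regular over $\N^f$.
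\end{lemma}

\begin{proof}
It suffices to find an $M$ for each test and multiply them. Let $H=\max_j|F_j|$, let $N$ be large, and let $A\subseteq[N]^f$ be a subset of one cell with $|A|\ge N^f/\ell$. Choose $z_1,\cdots,z_k$ independently and uniformly in $A$, and put
\[
Y=\sum_{j=1}^rF_jB_j,\qquad E=c\sum_{i=1}^k\omega_iz_i^2.
\]
We must show that $\mathbb{P}(Y+E=0)>0$. The vector $Y$ is the difference of two independent identically distributed vectors, each of which takes at most $(7r^2HN^2)^f$ values. By the Cauchy--Schwarz inequality,
\[
\mathbb{P}(Y=0)\ge(7r^2HN^2)^{-f}.
\]

Both $\mathbb{E}\,\e(\alpha\cdot Y)$ and $\mathbb{E}\,\e(\alpha\cdot(Y+E))$ factor over the $k/2$ pairs of unknowns that are multiplied together in the $B_j$. By \eqref{Bilinear}, each of the $6r$ factors coming from the $j$th block has absolute value at most $\ell\prod_a\beta_N(F_j\alpha_a)$. Hence both expectations have absolute value at most $\ell^{k/2}\Psi(\alpha)$, with $\Psi$ as in Lemma \ref{Arcs}.

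Choose $\epsilon$ with $(2\ell^{k/2}+1)\epsilon<(7r^2)^{-f}$, and take $M_0$ from Lemma \ref{Arcs}. We have $|E|\le c_1cN^2$ for an integer $c_1$ depending only on the $\omega_i$. Let $M=c_1M_0$. Then $E\in M_0\Z^f$ and $|E|\le HN^2/M_0$. On $\M$ the two expectations differ by at most $\mathbb{E}|\e(\alpha\cdot E)-1|$, and off $\M$ they differ by at most $2\ell^{k/2}\Psi(\alpha)$. Integrating over $\T^f$ gives
\[
|\mathbb{P}(Y+E=0)-\mathbb{P}(Y=0)|\le\frac{(2\ell^{k/2}+1)\epsilon}{(HN^2)^f}<\mathbb{P}(Y=0).\qedhere
\]
\end{proof}

We call $g\in(\Qb^\times)^r$ \textbf{coprime} if
\begin{equation}
\min_jv(g_j)\le0\text{ for all }v\in\mathcal{V}\quad\text{and}\quad\max_j|\tau(g_j)|>1/k\text{ for all embeddings }\tau:\Qb\to\C.
\end{equation}

\begin{lemma}\label{TestIrregular}
If $g\in(\Qb^\times)^r$ is not coprime, then in at least one of the two tests equation \eqref{Test} is not $k^k$-partition regular over $(\Qb^\times)^f$.
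\end{lemma}

\begin{proof}
Suppose first that $|\tau(g_j)|\le1/k$ for some $\tau$ and all $j$. In the first test, classify $z$ by which of $4$ sectors of angle $\pi/2$ contains $\tau(z)^2$. Let $z_1,\cdots,z_k$ lie in one cell, and put $\rho=\max_i|\tau(z_i)|$. Then $|\tau(\sum_iz_i^2)|\ge\rho^2/\sqrt2$, while $|\tau(\sum_jg_jB_j)|\le\rho^2/2$. So \eqref{Test} fails.

Now suppose that $v(g_j)>0$ for some $v\in\mathcal{V}$ and all $j$, and let $p$ be the residue characteristic of $v$. Fix a basis $b_1,b_2,\cdots$ of $\overline{\F}_p$ over $\F_p$. For $z\in(\Qb^\times)^f$ let $\mu(z)$ be the least valuation of a coordinate of $z$. The residue of $z^2/\varpi_{v,\mu(z)}^2$ is a nonzero vector $\sum_nb_nu_n$ with $u_n\in\F_p^f$, and we let $\lead(z)$ be the first nonzero $u_n$.

Given a solution of \eqref{Test}, put $\mu=\min_i\mu(z_i)$, divide by $\varpi_{v,\mu}^2$, and take residues. The terms $g_jB_j$ vanish, as do the terms with $\mu(z_i)>\mu$. Taking the coefficient of the first $b_n$ that occurs in one of the remaining $z_i^2$, we obtain
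\begin{equation}\label{LeadRelation}
\sum_{i\in J}\omega_i\lead(z_i)=0\quad\text{in }\F_p^f\text{ for some nonempty }J\subseteq[k].
\end{equation}

If $p\le k$, we use the second test and classify $z$ by $\lead(z)$, which gives at most $k^k$ cells. Modulo $p$, the matrices $1,\Theta,\cdots,\Theta^{k-1}$ form a basis of a field. Hence $\sum_{i\in J}\omega_i$ is invertible modulo $p$, and \eqref{LeadRelation} cannot hold within one cell.

If $p>k$, we use the first test and regard $\lead(z)$ as an element of $[p-1]$. The fractions with denominator at most $k$ cut $(0,1)$ into at most $k^2$ open intervals, and we classify $z$ by the interval containing $\lead(z)/p$. If \eqref{LeadRelation} held within one cell, then the average of the numbers $\lead(z_i)/p$ over $i\in J$ would be a fraction with denominator $|J|\le k$ lying in one of these intervals. This is impossible.
\end{proof}

We can now carry out the simulation.

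\begin{proposition}\label{Simulation}
From $e$ one can compute a vector system $\Sigma_e$ that is partition regular over $\Q$ if $W_e$ is infinite, and is not partition regular over $\Qb$ if $W_e$ is finite.
\end{proposition}

\begin{proof}
By Lemma \ref{GroupedToVector} it suffices to construct a grouped system. Let $m$ and $T$ be as in Lemma \ref{Machine}. For $X=(x_0,\cdots,x_m)\in(\Qb^\times)^{m+1}$, we say that $v\in\mathcal{V}$ is \textbf{active} for $X$ if $v(x_0)>0$. In that case we call
\[
X[v]=\left(\frac{v(x_1)}{v(x_0)},\cdots,\frac{v(x_m)}{v(x_0)}\right)
\]
a \textbf{state of $X$}. Since $x_0$ has positive valuation at only finitely many primes of the number field $\Q(X)$, the tuple $X$ has finitely many states.

Our main unknowns are three such tuples $X,X',X''$ and a nonzero scalar $s$. We want to enforce the following conditions at every $v\in\mathcal{V}$.
\begin{enumerate}[(C1)]
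\item If $v$ is active for $X$, then either $X[v]\in\Halt$, or $v(x_0')=v(x_0)$ and $X'[v]=T(X[v])$.
\item If $v$ is active for $X'$, then either $X'[v]$ has clock $0$, or $v(x_0')=v(x_0)$ and $X'[v]=T(X[v])$.
\item If $v$ is active for $X$, then either $X[v]$ has clock at least $1$, or $v(x_0'')=v(x_0)$, $X[v]=\start(n)$, and $X''[v]=\start(n'')$ for some rationals $n\ge0$ and $n''\ge n+1$.
\item If $v(s)>0$, then $v(x_0)=v(s)$ and $v(x_1)=0$.
\end{enumerate}
An equation $X'[v]=T(X[v])$ includes the assertion that $X[v]$ lies in the domain of $T$.

Multiply through by the positive number $v(x_0)$ or $v(x_0')$. By Lemma \ref{Machine}(i), each condition then takes the form ``$v(g_1)\le0$ or $\Phi$''. Here $g_1\in\{x_0,x_0',s\}$, and $\Phi$ is built by conjunctions and disjunctions from non-strict homogeneous linear inequalities, with integer coefficients, in the valuations of the unknowns. Each such inequality says that $v(g)\le0$ for some Laurent monomial $g$ in the unknowns. Passing to conjunctive normal form, we compute a finite list of tuples $g=(g_1,\cdots,g_r)$ of Laurent monomials, each with $g_1\in\{x_0,x_0',s\}$, such that (C1)--(C4) hold at $v$ if and only if $\min_jv(g_j)\le0$ for every tuple on the list. We append the tuple $(s/48,1/48)$ to the list. It has $r=2$ and $k=48$, so if it is coprime, then $|\tau(s)|>1$ for all $\tau$.

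The grouped system is as follows. All unknowns are required to be nonzero, and $X,X',X''$ form a group. For each tuple $g$ on the list, we introduce unknowns for its entries, along with the equations that define them. For each such $g$ and each of the two tests, we introduce new unknowns $z_1,\cdots,z_k$, equation \eqref{Test}, and the group $(g,z_1),\cdots,(g,z_k)$.

\medskip
\noindent\emph{Suppose that $W_e$ is finite.} For a group $(g,z_1),\cdots,(g,z_k)$, we may choose the partition separately over each value of $g$. By Lemma \ref{TestIrregular}, there are partitions with at most $k^k$ cells for which every tuple on the list is coprime in any solution that respects the groups. Such a solution satisfies (C1)--(C4) at every $v$, and by Section \ref{Valuations} it has $v(s)>0$ for some $v$.

It remains to choose the partition for the group $X,X',X''$. Call a state \textbf{divergent} if its $T$-orbit never reaches $\Halt$. If $X$ has a divergent state with nonnegative clock, let $\gamma(X)$ be the largest clock of such a state, and classify $X$ by the parity of $\lfloor\gamma(X)\rfloor$. Otherwise, every start state $\start(n)$ of $X$ has $n\in W_e$. We then classify $X$ by the largest such $n$, using one more cell for the tuples with no start state. This gives at most $|W_e|+3$ cells. Suppose that $X,X',X''$ lie in one of them.

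First assume that it is one of the two parity cells. By (C1), the image under $T$ of a divergent state of $X$ is a divergent state of $X'$. Hence $\gamma(X')\ge\gamma(X)+1\ge1$. By (C2), a divergent state of $X'$ with clock $\gamma(X')$ is the image of a state of $X$, which is divergent and has clock $\gamma(X')-1\ge0$. Thus $\gamma(X')=\gamma(X)+1$, and the parities differ, a contradiction.

Now assume that it is one of the other cells. By (C4), $X$ has a state with clock $0$, which is a start state by (C3). Let $\start(n)$ be the start state of $X$ with the largest $n$. By (C3) again, $X''$ has a state $\start(n'')$ with $n''>n$. So $X$ and $X''$ lie in different cells, a contradiction. Hence the system is not partition regular over $\Qb$.

\medskip
\noindent\emph{Suppose that $W_e$ is infinite.} Let partitions over $\Q$ be given, each with at most $\ell$ cells. Choose $n_0<\cdots<n_\ell$ in $W_e$. Let $\sigma_{i,0},\cdots,\sigma_{i,L_i}\in\Z^m$ be the orbit of $\start(n_i)$, so that $\sigma_{i,a}$ has clock $a$ and $\sigma_{i,L_i}\in\Halt$. Put $L=\max_iL_i$. By Ramsey's theorem there is a $D$ such that, whenever the $(L_i+1)$-element subsets of $[D]$ are $\ell$-colored for each $0\le i\le\ell$, some set of size $L+2$ is homogeneous for all of these colorings.

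Let $M$ be a common multiple of the numbers given by Lemma \ref{TestRegular} for the lengths $r$ on our list. Put $\Delta=48M\cdot D!$, and for $j\in[D]$ let
\[
b_j=\frac{\Delta^2+j\Delta+1}{\Delta}>\Delta.
\]
These numerators are coprime to $\Delta$. They are also pairwise coprime, since a prime dividing two of them divides $(j-j')\Delta$ and hence $\Delta$.

For $j_0<\cdots<j_{L_i}$ in $[D]$, let $X(i;j_0,\cdots,j_{L_i})$ be the tuple with coordinates
\[
x_0=\prod_{a=0}^{L_i}b_{j_a},\qquad x_u=\prod_{a=0}^{L_i}b_{j_a}^{\,\sigma_{i,a}^{(u)}}\quad(u\in[m]),
\]
where $\sigma^{(u)}$ is the $u$th coordinate of $\sigma$. A valuation $v$ is active for this tuple precisely when $v(b_{j_a})>0$ for some $a$. In that case $v(x_0)=v(b_{j_a})$, and the state at $v$ is $\sigma_{i,a}$.

For each $i$, color the set $\{j_0,\cdots,j_{L_i}\}$ by the cell of this tuple, and let $j_0<\cdots<j_{L+1}$ be homogeneous for all $\ell+1$ colorings. There are indices $i<i'$ whose colorings take the same value on this set. Put
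\[
X=X(i;j_1,\cdots,j_{L_i+1}),\quad X'=X(i;j_0,\cdots,j_{L_i}),\quad X''=X(i';j_1,\cdots,j_{L_{i'}+1}),\quad s=b_{j_1}.
\]
Then $X,X',X''$ lie in one cell. At the zeros of $b_{j_a}$ with $1\le a\le L_i$, the state of $X$ is $\sigma_{i,a-1}$ and that of $X'$ is $\sigma_{i,a}$. The only other state of $X$ lies in $\Halt$, and the only other state of $X'$ has clock $0$. At the zeros of $s$, the states of $X$ and $X''$ are $\start(n_i)$ and $\start(n_{i'})$, and all other states of $X$ have clock at least $1$. Thus (C1)--(C4) hold at every $v$.

Finally, let $g$ be a tuple on the list. Its entries are rational, and no prime divides all of their numerators. If $c$ is their least common denominator, the integers $F_j=cg_j$ therefore have greatest common divisor $1$. The denominator of $g_1$ is a multiple of $\Delta$, and $g_1>\Delta/48\ge M$. Hence $M$ divides $c$ and $\max_j|F_j|\ge Mc$. For each test, Lemma \ref{TestRegular} gives a solution of \eqref{Test} with $(g,z_1),\cdots,(g,z_k)$ in one cell. Hence the system is partition regular over $\Q$.
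\end{proof}

\begin{theorem}\label{Main}
From $e$ one can compute a finite system $\mathcal{S}_e$ of polynomial equations with coefficients in $\Z[t]$ such that, for every admissible pair $(R,t)$,
\[
\mathcal{S}_e\text{ is partition regular over }R\setminus\{0\}\quad\text{if and only if}\quad W_e\text{ is infinite}.
\]
Let $\mathrm{PR}(R,t)$ be the set of finite systems with coefficients in $\Z[t]$ that are partition regular over $R\setminus\{0\}$. Then we have the following.
\begin{enumerate}[(i)]
\item The set $\mathrm{PR}(R,t)$ is $\Pi_2^0$-hard for every admissible pair. In particular, this holds whenever $R$ is a field of characteristic $0$ and $t\in R$ is transcendental.
\item The sets $\mathrm{PR}(\R,\pi)$ and $\mathrm{PR}(\C,\pi)$ are $\Pi_2^0$-complete, and so is $\mathrm{PR}(R,t)$ for every admissible pair in which $R$ is computable.
\item If some integer is not a square in the field of fractions of $R$, then (i) and (ii) remain true for single equations. This applies to $\R$, $\Q_p$, and $\Z_p$.
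\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal{S}_e=\Sigma_e^*$, with $\Sigma_e$ from Proposition \ref{Simulation}. If $W_e$ is infinite, then $\mathcal{S}_e$ is partition regular over $R\setminus\{0\}$ by Theorem \ref{Coding}(i). If $W_e$ is finite, then by Theorem \ref{Coding}(ii) it is not partition regular over the nonzero elements of the field of fractions of $R$, and so not over $R\setminus\{0\}$. This proves the equivalence, and (i) follows.

For (ii), the compactness principle shows that a system is partition regular if and only if for every $\ell$ there is an $n$ such that the system is $\ell$-partition regular over some set of $n$ nonzero elements. For a computable domain, this last condition can be verified by a search. Over $\R$ or $\C$ it is a first-order sentence with parameter $\pi$. Quantifier elimination \cite{Tarski} reduces it to finding the signs of finitely many integer polynomials at $\pi$, which is effective because $\pi$ is computable and transcendental. In each case $\mathrm{PR}(R,t)$ is $\Pi_2^0$.

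For (iii), let $a$ be such an integer. Then $P_1=P_2=0$ is equivalent over $R$ to $P_1^2-aP_2^2=0$, and we may iterate.
\end{proof}

\begin{corollary}\label{Converse}
Let $K$ be the real closure of $\Q(\pi)$. Then $K$ is a computable field with decidable first-order theory, also with parameters, so Hilbert's tenth problem over $K$ is decidable. The set of polynomials $p$ over $K$ for which $p=0$ is partition regular over $K\setminus\{0\}$ is $\Pi_2^0$-complete.
\end{corollary}

\begin{proof}
The ordered field $\Q(\pi)$ is computable, so its real closure is computable and has effective quantifier elimination. The lower bound is Theorem \ref{Main}(iii), and the upper bound follows from compactness as above.
\end{proof}

\section{Questions and discussion}
Theorem \ref{Main} rules out more than an algorithm. A $\Pi_2^0$-complete set is not $\Sigma_2^0$, so partition regularity over $\R$ or $\C$ cannot be characterized by the existence of a finite certificate. Nor can it be characterized by the passing of a computable list of decidable tests, such as one local condition for each prime. Both statements hold even for systems with coefficients in $\Z[\pi]$.

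Corollary \ref{Converse} answers the question of Raghavan negatively for the set of partition regular polynomials: its $\Pi_2^0$-completeness does not imply that Hilbert's tenth problem is undecidable over the field of fractions. The question in \cite{FJM} also concerns homogeneous equations and density regularity, which we have not addressed. The inhomogeneity of $G$ is what allows a partition to bound the poles of a root.

\begin{question}
Is partition regularity of homogeneous polynomial systems decidable over $\R$ or over $\C$?
\end{question}

The transcendence of $t$ is what makes Lemma \ref{NoPoles} possible. The residue fields there have characteristic $0$, so they can be divided into sectors. The solutions in Proposition \ref{Covering} have a pole at a large prime $q$, where this argument is not available. If $t$ is algebraic, then all poles are of the second kind, and we do not know how to define a field of constants.

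\begin{question}
Is partition regularity over $\R$ or $\C$ decidable for systems with integer coefficients?
\end{question}

Finally, over an algebraically closed field a system cannot in general be replaced by one equation with the same solutions.

\begin{question}
Is partition regularity of a single polynomial equation decidable over $\C$?
\end{question}

\end{document}
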